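\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,eucal,hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Ab}{\mathtt{Ab}}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\RMod}{\mathtt{RMod}}
\newcommand{\PrL}{\mathtt{Pr}^L}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
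\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[]{Lazard's theorem for presentable $\infty$-categories
and weighted colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a compactly generated symmetric monoidal $\infty$-category.
We prove an analog of Lazard's theorem on flat modules: a presentable
$\cM$-module is a filtered colimit of categories of enriched presheaves
if and only if it is a left exact localization, in the enriched sense,
of one such category. In particular, every presentable stable
$\infty$-category is a filtered colimit of categories of modules over
ring spectra, and the filtered colimits of categories of modules over
rings are precisely the Grothendieck abelian categories.
\end{abstract}
\maketitle

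\section{Introduction}

Categories in this text are $\infty$-categories; ordinary categories are
regarded as a special case. Colimits of presentable categories are always
formed in $\PrL$, whose arrows are the colimit-preserving functors.

\subsection{}
\label{ss:standing}
Fix a commutative algebra $\cM$ in $\PrL$. Our standing assumption is that
$\cM$ is compactly generated, its unit is compact, and a tensor product of
compact objects is compact. We write $\Mod_\cM$ for the category of
$\cM$-modules in $\PrL$ and call its objects simply {\sl modules}.

Hinich~\cite{H.C} proved that the maps of modules from the category of
enriched presheaves $P_\cM(\cA)$ to $\cT$ are the same as the
$\cM$-functors $\cA\to\cT$, the correspondence being given by weighted
colimits; see also Heine~\cite{He}. So the categories $P_\cM(\cA)$ play
the role of free modules.

In algebra, free modules give rise to two basic classes. Their retracts
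are the projective modules. Their filtered colimits are the flat modules,
by the theorem of Govorov~\cite{Go} and Lazard~\cite{La}. The first class
is well understood in $\Mod_\cM$: it consists of the dualizable modules,
see \cite{L.SAG}, D.7.3.1 for $\cM=\Sp$ and \cite{R} in general. This
paper solves the problem of describing the second class.

\subsection{}
A map of modules is called {\sl exact} if it preserves finite limits and
cotensors by the compact objects of $\cM$. It is called a
{\sl localization} if its right adjoint is fully faithful.

\begin{thm}
\label{thm:main}
The following conditions on a module $\cX$ are equivalent.
\begin{itemize}
\item[1.] $\cX$ is a filtered colimit in $\Mod_\cM$ of categories of
enriched presheaves.
\item[2.] There is an exact localization $P_\cM(\cA)\to\cX$ for some small
$\cM$-enriched category $\cA$.
\item[3.] There are a small $\cM$-enriched category $\cD$ and a decreasing
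family of full subcategories $\cD_s$, indexed by a directed poset, such
that $\cX$ is the colimit of the modules $\Fun_\cM(\cD_s,\cM)$ along the
restriction functors.
\end{itemize}
If $\cM$ is pointed, they are also equivalent to the following one.
\begin{itemize}
\item[4.] $\cX$ is a filtered colimit of modules $\RMod_{R_i}(\cM)$, where
the $R_i$ are associative algebras in $\cM$.
\end{itemize}
\end{thm}

We call $\cX$ a {\sl Grothendieck module} if it satisfies condition~2.

For $\cM=\Sp$ this condition is void. So {\sl every} presentable stable
category is a filtered colimit of categories of modules over ring spectra,
the transition functors being tensor products with bimodules. For
$\cM=\Ab$ the theorem identifies the filtered colimits of categories of
modules over rings with the Grothendieck abelian categories. Further cases
are listed in~\ref{ss:cases}.

\subsection{}
The closest earlier result we know is Lurie's theorem that Grothendieck
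prestable categories are closed under filtered colimits in $\PrL$,
\cite{L.SAG}, C.3.3.1. It contains the implication $1\Rightarrow2$ for
connective spectra. A relative of it for sets is Leinster's
observation~\cite{Le} that the presheaves fixed by the right adjoint
attached to a profunctor form a topos. Our main contribution is the
converse, $2\Rightarrow1$. To our knowledge, it was not known even for
$\cM=\Ab$ or $\cM=\Sp$, though we are not aware of a printed source
stating it as a conjecture.

Ramos Gonz\'alez~\cite{RG} presents a Grothendieck category as a large
filtered colimit of small categories; this is a statement of a different
kind. Efimov~\cite{E.K} studies another reading of flatness: he proves
that tensoring with a presentable stable category preserves full
embeddings precisely when this category is dualizable. Thus, his flat
modules form the first of the two classes in~\ref{ss:standing}. Exact
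localizations of enriched presheaves over an ordinary base were studied
in \cite{BQ}, \cite{GL} and \cite{I}.

\subsection{}
\label{ss:idea}
The classical proof of Lazard's theorem factors maps from finitely
presented modules through free ones. We cannot follow it, as the relations
in a presentable category involve infinite colimits. We use instead the
pairing between weights and functors on which \cite{H.C} is built.

Let $\cX$ be obtained from $\Fun_\cM(\cA,\cM)$ by inverting arrows
$w_r:H_r\to B_r$. A map from $\Fun_\cM(\cA,\cM)$ to a free module is a
family of weights $N\in P_\cM(\cA)$. One would like to use the weights for
which the weighted colimit inverts $w_r$, but there is no reason for
enough of them to exist. We use {\sl sequences} of weights
$N_0\to N_1\to\ldots$, equipped with an inverse to $w_r$ that goes from
the beginning of the sequence to its colimit. Such sequences form an
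enriched category $\cD$. The subcategory $\cD_s$ is cut out by asking for
finitely many inverses and for a long constant initial segment. In the
colimit over $s$ the whole sequence becomes constant, so every $w_r$
becomes invertible. Exactness of the localization ensures that nothing
else is lost.

\subsection{}
Section~\ref{sec:digest} collects what we need about free modules. The
implication $1\Rightarrow2$ is proven in Section~\ref{sec:easy}. In
Section~\ref{sec:pres} we show that the relations $w_r$ can be chosen to
have compact values. Sequences of weights are studied in
Section~\ref{sec:seq}, and Section~\ref{sec:proof} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:cons} contains special cases and
an application to tensor products.

\section{Free modules and weighted limits: digest}
\label{sec:digest}

In this section we fix the notation and state the known results used
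below. Lemma~\ref{lem:bc} is the form in which exactness will be applied.

\subsection{Modules}

The category $\Mod_\cM$ is closed symmetric monoidal. We denote its tensor
product by $\otimes$ and its internal Hom by $\Fun^L_\cM$, and we put
$\cT^\vee=\Fun^L_\cM(\cT,\cM)$. Limits of modules are computed on the
underlying categories. The category underlying a colimit is the limit of
the diagram of right adjoints. See \cite{L.T}, 5.5.3 and \cite{L.HA},
4.2.3.

For $x\in\cT$ we denote by $\hom(x,-):\cT\to\cM$ the right adjoint of
$m\mapsto m\otimes x$. For $m\in\cM$ the cotensor $y\mapsto y^m$ is right
adjoint to $x\mapsto m\otimes x$.

\subsubsection{}
\label{sss:loc}
Given a localization $L:\cY\to\cX$, we identify $\cX$ with a full
subcategory of $\cY$. A full subcategory appears in this way if and only
if it consists of the objects local with respect to a set of arrows and is
closed under all cotensors, see \cite{L.T}, 5.5.4.15 and \cite{L.HA},
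2.2.1.9. Composition with $L$ is fully faithful on $\Fun^L_\cM(\cX,\cT)$.
A map $\cY\to\cT$ factors through $L$ if and only if its right adjoint has
values in $\cX$, or, equivalently, if it inverts the defining arrows.

\subsection{Free modules}

\begin{dfn}
A {\sl basis} of a module $\cP$ is a set $E$ of objects such that the
functors $h_e=\hom(e,-)$, $e\in E$, preserve colimits and the action of
$\cM$, and are jointly conservative. A module having a basis is called
{\sl free}.
\end{dfn}

\begin{thm}
\label{thm:known}
\begin{itemize}
\item[1.] The representable presheaves form a basis of $P_\cM(\cA)$.
\item[2.] Any set $\cD$ of objects of a module $\cV$ spans an
$\cM$-enriched category, denoted by the same letter. Weighted colimit
defines a map of modules
$$j:P_\cM(\cD)\to\cV$$
carrying the representable presheaf $Y(d)$ to $d$ and inducing
equivalences $\hom(Y(d),Y(d'))\to\hom(d,d')$. If $\cD$ is a basis, $j$ is
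an equivalence.
\item[3.] A free module $\cP$ with basis $E$ is dualizable. The functionals
$h_e$ form a basis of $\cP^\vee$, and $\hom(h_e,F)=F(e)$. One has
$P_\cM(\cA)^\vee=\Fun_\cM(\cA,\cM)$.
\end{itemize}
\end{thm}

For the first two claims see \cite{H.EY}, Section~6 and \cite{H.C}, 6.2
and 6.4.4; see also \cite{R}, Section~1. For the third one see \cite{B}.

\subsubsection{}
\label{sss:free}
Here are some immediate consequences. Let $\cP$ be free with basis $E$.

The functors $h_e$ preserve limits, colimits, tensors and cotensors. So
filtered colimits commute in $\cP$ with finite limits and with cotensors
by compact objects, as they do in $\cM$. Similarly, the evaluations
$\ev_e:\cP^\vee\to\cM$ are exact and jointly conservative.

The category $\cP$ is compactly generated. Its compact objects are
obtained by finite colimits and retracts from the objects $m\otimes e$
with $m$ compact and $e\in E$.

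For any module $\cT$ one has $\cP\otimes\cT=\Fun^L_\cM(\cP^\vee,\cT)$. The
functors $h_e\otimes\cT:\cP\otimes\cT\to\cT$ are jointly conservative and
right adjoint to the functors $x\mapsto e\otimes x$.

A subset of $E$ is a basis of the full submodule it generates. If a map
$f$ of free modules carries basis elements to basis elements, its right
adjoint $f^R$ is a map of modules, since $h_e\circ f^R=h_{f(e)}$.

Finally, for a small category $C$ the module $\Fun(C,\cP)$ is free, a
basis being formed by the left Kan extensions $c_!(e)$ with $c\in C$ and
$e\in E$. One has $\Fun(C,\cP)\otimes\cT=\Fun(C,\cP\otimes\cT)$.

\subsection{Weighted limits}

Let $f:\cP\to\cP'$ be a map of free modules. For any module $\cT$ we keep
the letter $f$ for the map $\cP\otimes\cT\to\cP'\otimes\cT$ and denote its
right adjoint by $f^R$. A map of modules $\Psi:\cT\to\cT'$ commutes with
$f$, so there is a base change morphism
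\begin{equation}
\label{eq:bc}
\Psi\circ f^R\to f^R\circ\Psi.
\end{equation}
If $\cP=\cM$ and $f$ is given by $u\in\cP'$, we write $\{u,v\}$ for
$f^R(v)$. This is the limit of $v\in\cP'\otimes\cT$ with weight $u$:
$$\Map_\cT(x,\{u,v\})=\Map_{\cP'\otimes\cT}(u\otimes x,v).$$

\begin{lem}
\label{lem:bc}
If $f$ preserves compact objects and $\Psi$ is exact, (\ref{eq:bc}) is an
equivalence. If $u$ belongs to a basis, the map
$\Psi\{u,v\}\to\{u,\Psi v\}$ is an equivalence for every $\Psi$.
\end{lem}
\begin{proof}
For $u$ in a basis, the adjunction defining $\{u,-\}$ is obtained by
tensoring an adjunction of modules with $\cT$. This gives the second claim.

One has $\{m\otimes u,v\}=\{u,v\}^m$, and $\{-,v\}$ carries colimits to
limits. So an exact $\Psi$ commutes with $\{u,-\}$ for every compact $u$.
For a general $f$, we apply to (\ref{eq:bc}) the jointly conservative
functors $\{e,-\}$, where $e$ runs through a basis of $\cP$, and use the
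formula $\{e,f^R(v)\}=\{f(e),v\}$.
\end{proof}

\section{Filtered colimits of free modules}
\label{sec:easy}

In this section we prove the implication $1\Rightarrow2$ of
Theorem~\ref{thm:main}. Lemma~\ref{lem:intersection} will also be used for
the converse.

\subsection{Intersections of localizations}

The proof of the following lemma imitates the transfinite construction of
sheafification, \cite{L.T}, 6.2.2.7.

\begin{lem}
\label{lem:intersection}
Let $\cZ$ be a free module and let $q_i:\cZ\to\cZ_i$, $i\in I$, be a set of
exact localizations. Then $\cZ_\infty=\bigcap\cZ_i$ defines an exact
localization $q:\cZ\to\cZ_\infty$. If $I$ is a directed poset and the
subcategories $\cZ_i$ decrease, then $\cZ_\infty=\colim\cZ_i$.
\end{lem}
\begin{proof}
The intersection defines a localization by \ref{sss:loc}. The last claim
holds because the colimit is the limit along the embeddings. It remains to
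verify exactness.

Choose an infinite regular cardinal $\kappa>|I|$ such that every $\cZ_i$ is
closed in $\cZ$ under $\kappa$-filtered colimits. Choose elements
$i(\beta)\in I$, $\beta<\kappa$, so that each element of $I$ occurs
cofinally often. Define a sequence of endofunctors of $\cZ$ by $T_0=\id$
and $T_{\beta+1}=q_{i(\beta)}\circ T_\beta$, taking colimits at the limit
ordinals. For each $i$ the object $T_\kappa(z)$ is a $\kappa$-filtered
colimit of objects of $\cZ_i$, so it belongs to $\cZ_\infty$. The map
$z\to T_\kappa(z)$ is inverted by $q$. Therefore, $T_\kappa=q$.

Let $(z_p)$ be a finite diagram in $\cZ$. By \ref{sss:free}, the sequence
$\beta\mapsto\lim_pT_\beta(z_p)$ is continuous. Its step from $\beta$ to
$\beta+1$ is inverted by the exact map $q_{i(\beta)}$, and hence by $q$. So
$\lim z_p\to\lim q(z_p)$ is inverted by $q$, and its target lies in
$\cZ_\infty$. Thus $q$ preserves finite limits. The same argument for the
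sequence $T_\beta(z)^m$ shows that $q$ preserves the cotensor by a compact
object $m$.
\end{proof}

\subsection{The module of sections}

\begin{prp}
\label{prp:easy}
A filtered colimit $\cX=\colim_I\cP_i$ of free modules is a Grothendieck
module.
\end{prp}
\begin{proof}
We may assume that $I$ is a directed poset, \cite{L.T}, 5.3.1.18. By
induction on cardinality, one chooses a monotone map assigning an upper
bound to each finite subset of $I$. This map is cofinal, so we may also
assume that $I$ has finite joins.

Denote by $f_{ik}:\cP_i\to\cP_k$ and $f_i:\cP_i\to\cX$ the structure maps.
Let $\Gamma$ be the category of all sections of the cocartesian fibration
over $I$ classified by the diagram. A section consists of objects
$x_i\in\cP_i$ and coherent maps $f_{ik}(x_i)\to x_k$. The category $\Gamma$
is presentable by \cite{L.T}, 5.5.3.17. It is a module, with limits,
colimits and the action of $\cM$ computed fiberwise.

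The evaluation $\Gamma\to\cP_i$ has a left adjoint $F_i$, where $F_i(y)_k$
is $f_{ik}(y)$ for $k\geq i$ and is initial otherwise. This left adjoint
commutes with the action. Hence the evaluations preserve cotensors, and
$\hom(F_i(y),x)=\hom(y,x_i)$. So the images of the bases of the $\cP_i$
form a basis of $\Gamma$.

For $k\in I$, let $\Gamma_k$ be the module of sections over $I_{\geq k}$.
The restriction $\Gamma\to\Gamma_k$ is exact. Its right adjoint is the
relative right Kan extension, which is fully faithful. Its image consists
of the sections for which all the maps
$$x_i\to f_{i,i\vee k}^R(x_{i\vee k}),\qquad i\in I,$$
are equivalences. Thus $\bigcap\Gamma_k$ is the category of cartesian
sections.

Now look at the map of modules $c:\Gamma\to\cX$, $c(x)=\colim f_i(x_i)$.
Its right adjoint $y\mapsto(f_i^R(y))$ identifies $\cX$ with the category
of cartesian sections, as $\cX$ is the limit of the diagram of right
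adjoints. So $c$ is the localization onto $\bigcap\Gamma_k$. It is exact
by Lemma~\ref{lem:intersection}.
\end{proof}

\section{Presentations by finite functionals}
\label{sec:pres}

The aim of this section is to find a presentation of a Grothendieck module
whose relations are suitable for Lemma~\ref{lem:bc}.

\subsection{Finite functionals}

Let $\cP$ be a free module. We say that $F\in\cP^\vee$ is {\sl finite} if
$F:\cP\to\cM$ preserves compact objects. This means that $F(e)$ is compact
for all $e$ in a basis. A finite functional need not be a compact object
of $\cP^\vee$, nor conversely.

\begin{prp}
\label{prp:pres}
For any Grothendieck module $\cX$ there exist a free module $\cP$, an exact
localization $L:\cP^\vee\to\cX$ and a set of arrows
$$w_r:H_r\to B_r,\qquad r\in\Lambda,$$
between finite functionals, such that $\cX\subset\cP^\vee$ consists of the
objects local with respect to all $w_r$.
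\end{prp}

We deduce the proposition from the following lemma, proven
in~\ref{ss:gluing}.

\begin{lem}
\label{lem:proper}
For any free module $\cP$ there exist a free module $\cP'$, having a basis
$E'$ with $\hom(d,d')$ compact for all $d,d'\in E'$, and an exact
localization $\cP'^\vee\to\cP^\vee$.
\end{lem}

\subsubsection{Proof of Proposition~\ref{prp:pres}}
Any free module is dual to a free module. So the lemma gives an exact
localization $\cP'^\vee\to\cX$. The functionals $h_d$, $d\in E'$, are
finite, and therefore all compact objects of $\cP'^\vee$ are finite.

Choose a set of arrows $u_\nu$ in $\cP'^\vee$ whose local objects form
$\cX$. Each $u_\nu$ is a colimit, over a directed poset, of arrows between
compact objects. Passing to the product of these posets, we write
$u_\nu=\colim_{i\in J}u_{\nu,i}$ with one directed poset $J$ for all $\nu$.

Put $\cP=\Fun(J^{\mathrm{op}},\cP')$, so that $\cP^\vee=\Fun(J,\cP'^\vee)$.
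An object of $\cP^\vee$ is finite if and only if all its values are finite
objects of $\cP'^\vee$. The map $\colim:\cP^\vee\to\cP'^\vee$ is an exact
localization. We let $L$ be its composition with $\cP'^\vee\to\cX$. Then
$\cX\subset\cP^\vee$ consists of the constant diagrams with value in $\cX$.

A diagram is constant if and only if it is local with respect to the arrows
$k_!(F)\to i_!(F)$, where $i\leq k$ and $F\in\cP'^\vee$ is compact. A
constant diagram has its value in $\cX$ if and only if it is local with
respect to the arrows $(u_{\nu,i})_{i\in J}$. The arrows of both kinds have
finite source and target. \qed

\subsection{Proof of Lemma~\ref{lem:proper}}
\label{ss:gluing}

Let $E$ be a basis of $\cP$. We construct $\cP'$ by repeated gluing of new
basis elements. The construction is in the spirit of presentations of DG
categories as quotients of categories with an exceptional collection,
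compare~\cite{E.W}.

\subsubsection{}
We define by induction free modules $\cP_n$, with bases $E_n$ having
compact $\hom$ objects, and maps $p_n:\cP_n\to\cP$ carrying $E_n$ to $E$.
We start with the zero module $\cP_0$ and the empty basis.

Let $\{(N_j,a_j,u_j)\}_{j\in J_n}$ represent all equivalence classes of
triples consisting of a compact object $N_j\in\cP_n$, an element $a_j\in E$
and an arrow $u_j:p_n(N_j)\to a_j$. Let $\cP_{n+1}$ be the module of triples
$$\Bigl(x\in\cP_n,\quad (m_j)\in\cM^{J_n},\quad
\coprod_j m_j\otimes N_j\to x\Bigr),$$
that is, the fiber product $\cM^{J_n}\times_{\cP_n}\Fun([1],\cP_n)$.

The projection to $x$ has a fully faithful left adjoint, which sets all
$m_j$ to be initial. We use it to identify $\cP_n$ with a submodule of
$\cP_{n+1}$. Let $d_j$ be the triple with $x=N_j$, with $m_j$ the unit and
the other $m_i$ initial, and with the identity structure map. Then
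$\hom(d_j,-)$ is the projection to $m_j$, whereas for $d\in E_n$ the
functor $\hom(d,-)$ carries a triple to $\hom(d,x)$. So
$E_{n+1}=E_n\sqcup\{d_j\}$ is a basis.

For $d\in E_n$ the object $\hom(d,d_j)=h_d(N_j)$ is compact, since $h_d$ is
a finite functional on $\cP_n$. Each of the remaining new $\hom$ objects is
either initial or the unit.

We define $p_{n+1}$ on a triple as the pushout of
$$p_n(x)\longleftarrow\coprod_jm_j\otimes p_n(N_j)
\longrightarrow\coprod_jm_j\otimes a_j.$$
This is a map of modules extending $p_n$. It carries $d_j$ to $a_j$, and it
carries the canonical arrow $N_j\to d_j$ to $u_j$.

\subsubsection{}
Put $\cP'=\colim\cP_n$ and let $p:\cP'\to\cP$ be the induced map. The right
adjoints of the embeddings $\cP_n\to\cP_{n+1}$ are maps of modules, and
$\cP'$ is their limit. So every $\cP_n$ is a full submodule of $\cP'$, and
$E'=\bigcup E_n$ is a basis with compact $\hom$ objects. By the description
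of compact objects in \ref{sss:free}, each compact object of $\cP'$ is a
compact object of some $\cP_n$. Since $p(E')\subset E$, the right adjoint
$p^R$ is a map of modules.

Fix $a\in E$. The object $p^R(a)$ is the colimit over the filtered category
$\cK$ of arrows $N\to p^R(a)$ with $N$ compact. Let $\cK_0\subset\cK$ be
the full subcategory where $N\in E'$ and $p(N)\to a$ is an equivalence. The
arrows $N_j\to d_j$ show that every object of $\cK$ maps to an object of
$\cK_0$. Hence $\cK_0$ is filtered and cofinal in $\cK$, and
\begin{equation}
\label{eq:pR}
p^R(a)=\colim_{d\in\cK_0}d.
\end{equation}
In particular, the counit $p\circ p^R\to\id$ is an equivalence on $E$, and
so it is an equivalence.

The map $\cP'^\vee\to\cP^\vee$, $G\mapsto G\circ p^R$, has the right
adjoint $F\mapsto F\circ p$, and the counit of this adjunction is an
equivalence. So it is a localization. By (\ref{eq:pR}), its composition
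with $\ev_a$ is a filtered colimit of evaluations. Therefore, it is exact.
\qed

\section{Sequences of weights}
\label{sec:seq}

In this section and the next one we fix a Grothendieck module $\cX$ and a
presentation as in Proposition~\ref{prp:pres}. We put $\cY=\cP^\vee$ and
choose a basis $E$ of $\cP$. The main result of this section,
Proposition~\ref{prp:rho}, provides a large supply of the sequences
mentioned in~\ref{ss:idea}.

\subsection{The modules $\cV(\cT)$}

For $N\in\cP\otimes\cT$ and $F\in\cY$ we have the weighted colimit
$F(N)\in\cT$. If $N$ is viewed as a map $\cY\to\cT$, this is its value
at $F$. For instance, $L$ is an object of $\cP\otimes\cX$, and all the
arrows $w_r(L)$ are equivalences.

\subsubsection{}
For a sequence $N:\bN\to\cP\otimes\cT$ we put $N_\infty=\colim N_k$ and
denote by $Q_r(N)$ the square
$$
\begin{CD}
H_r(N_0) @>{w_r}>> B_r(N_0)\\
@VVV @VVV\\
H_r(N_\infty) @>{w_r}>> B_r(N_\infty).
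\end{CD}
$$
Let $\square=[1]\times[1]$, and let $\iota:\square\to[3]$ be the monotone
bijection assigning $0,1$ to the vertices of the top row and $2,3$ to those
of the bottom row. An extension of $Q_r(N)$ along $\iota$ is the same as a
diagonal $B_r(N_0)\to H_r(N_\infty)$ with its coherence data. We call it a
{\sl filler}.

The restriction $\iota^*$ has a right adjoint $\iota_*$. It is computed by
limits over finite posets having a greatest element. These posets are
weakly contractible, so $\iota_*$ carries a constant diagram to the
constant diagram with the same value.

\begin{dfn}
The module $\cV(\cT)$ consists of the triples $v=(N,K,\phi)$, where
$N:\bN\to\cP\otimes\cT$ is a sequence, $K=(K_r)_{r\in\Lambda}$ is a family
of functors $[3]\to\cT$, and $\phi$ is a family of maps of squares
$$\phi_r:\iota^*K_r\to Q_r(N).$$
We put $\alpha(v)=N_\infty\in\cP\otimes\cT$.
\end{dfn}

\subsubsection{}
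\label{sss:comma}
In other words, we take the two maps of free modules
$$\Fun(\Lambda\times[3],\cM)\stackrel{\iota^*}{\longrightarrow}
\Fun(\Lambda\times\square,\cM)\stackrel{Q}{\longleftarrow}\Fun(\bN,\cP),$$
tensor them with $\cT$ and form the comma category. Colimits in $\cV(\cT)$
are computed componentwise, and
\begin{equation}
\label{eq:maps}
\Map(v',v)=\Map(N',N)\times_{\Map(\iota^*K',Q(N))}\Map(K',K).
\end{equation}
A map $\Psi:\cT\to\cT'$ acts componentwise on $\cV(\cT)$ and commutes with
$\alpha$. The functor
$$\Fun^L_\cM(\cT,\cT')\times\cV(\cT)\to\cV(\cT'),\qquad
(\Psi,v)\mapsto\Psi v,$$
preserves colimits in each argument. In particular, $d\in\cV(\cM)$ and
$x\in\cT$ give an object $d\otimes x\in\cV(\cT)$. For $v\in\cV(\cT)$ we
define $\{d,v\}\in\cT$ by the formula
$$\Map(x,\{d,v\})=\Map(d\otimes x,v).$$

\subsection{Stationary objects and finite objects}

We call $v=(N,K,\phi)$ {\sl stationary} if all the maps $N_k\to N_{k+1}$
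and all the maps $\phi_r$ are equivalences. Every map of modules
$\cT\to\cT'$ preserves stationary objects.

\begin{lem}
\label{lem:stationary}
Let $v\in\cV(\cT)$ be stationary.
\begin{itemize}
\item[1.] The map $\alpha(v):\cY\to\cT$ factors through $L$.
\item[2.] For every $v'\in\cV(\cT)$ the map
$\Map(v',v)\to\Map(\alpha(v'),\alpha(v))$ is an equivalence. In particular,
a stationary object is determined up to equivalence by $\alpha(v)$.
\end{itemize}
\end{lem}
\begin{proof}
The arrows $K_r(0)\to K_r(2)$ and $K_r(1)\to K_r(3)$ are equivalences. By
the two-out-of-six property, all arrows of $K_r$ are equivalences. The last
of them is $w_r(\alpha(v))$, and this proves the first claim.

Since $K_r$ is constant, the map $K_r\to\iota_*Q_r(N)$ adjoint to $\phi_r$
is an equivalence. So (\ref{eq:maps}) reduces to $\Map(N',N)$. This is
$\Map(N'_\infty,N_\infty)$, because the sequence $N$ is constant.
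\end{proof}

\begin{dfn}
An object $d=(N,K,\phi)$ of $\cV(\cM)$ is {\sl finite} if $N$ is compact in
$\Fun(\bN,\cP)$, $K$ is compact in $\Fun(\Lambda\times[3],\cM)$, and
$\alpha(d)$ is equivalent to an element of $E$.
\end{dfn}

The condition on $K$ means that all its values are compact and that $K_r$
is initial for almost all $r$. So $\iota^*K$ is compact as well. An
eventually constant sequence of compact objects is compact in
$\Fun(\bN,\cP)$, being left Kan extended from a finite segment of $\bN$.

\begin{lem}
\label{lem:finite}
Let $d$ be finite.
\begin{itemize}
\item[1.] The base change map $\Psi\{d,v\}\to\{d,\Psi v\}$ is an
equivalence if $\Psi$ is exact, and also if $v$ is stationary.
\item[2.] The functor $\{d,-\}:\cV(\cM)\to\cM$ preserves filtered colimits.
\end{itemize}
\end{lem}
\begin{proof}
Let $d=(N',K',\phi')$ and $v=(N,K,\phi)$. Formula (\ref{eq:maps}) gives
$$\{d,v\}=\{N',N\}\times_{\{\iota^*K',Q(N)\}}\{K',K\},$$
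compatibly with the base change maps. The three weights on the right are
compact objects of free modules. This proves the second claim and, by
Lemma~\ref{lem:bc}, the first one for exact $\Psi$.

If $v$ is stationary, so is $\Psi v$. By Lemma~\ref{lem:stationary}, the
map in question then identifies with
$\Psi\{\alpha(d),\alpha(v)\}\to\{\alpha(d),\Psi\alpha(v)\}$. Since
$\alpha(d)$ belongs to a basis, Lemma~\ref{lem:bc} applies to any $\Psi$.
\end{proof}

\subsubsection{}
\label{sss:Ds}
Let $\cD$ be a set of representatives for the finite objects of
$\cV(\cM)$. Let $I$ be the directed poset of pairs $s=(S,n)$, where
$S\subset\Lambda$ is a finite subset and $n\in\bN$. We define
$\cD_s\subset\cD$ by two conditions:
\begin{itemize}
\item $N_k\to N_{k+1}$ is an equivalence for $k<n$;
\item $\phi_r$ is an equivalence for $r\in S$.
\end{itemize}
The sets $\cD_s$ decrease as $s$ grows. We denote by $\overline\cD_s$ the
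closure of $\cD_s$ in $\cV(\cM)$ under filtered colimits.

\subsection{Universal fillers}

Fix $s=(S,n)$. For each $A\in\cP\otimes\cT$ we are going to construct an
object $\rho_s(A)\in\cV(\cT)$ with $\alpha(\rho_s(A))=A$.

\subsubsection{}
\label{sss:rho}
For $W\in\cP\otimes\cT$, consider the space
\begin{equation}
\label{eq:fill}
\Map(W,A)\times_{\prod_{r\in S}\Map(w_r(W),w_r(A))}
\prod_{r\in S}\Map(B_r(W),H_r(A)),
\end{equation}
where the maps $w_r(W)\to w_r(A)$ are taken in $\Fun([1],\cT)$. Its points
are the arrows $W\to A$ endowed with a filler for each $r\in S$. We regard
$w_r$ as a map of modules $\cP\to\Fun([1],\cM)$. Then (\ref{eq:fill}), as a
functor of $W$, is represented by
\begin{equation}
\label{eq:C}
C(A)=A\times_{\prod_{r\in S}w_r^R(w_r(A))}\prod_{r\in S}B_r^R(H_r(A)).
\end{equation}

An arrow $W\to C(A)$ determines, functorially, an object
$v_A(W)=(N,K,\phi)$ of $\cV(\cT)$ as follows.
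\begin{itemize}
\item $N_k=W$ for $k\leq n$, and $N_k=A$ for $k>n$.
\item For $r\in S$, $K_r$ is the given filler and $\phi_r$ is the identity.
\item For $r\notin S$, $K_r=\iota_*Q_r(N)$ and $\phi_r$ is the counit.
\end{itemize}
We put $\rho_s(A)=v_A(C(A))$.

\begin{prp}
\label{prp:rho}
\begin{itemize}
\item[1.] If $\Psi:\cT\to\cT'$ is exact, then
$\Psi\rho_s(A)\simeq\rho_s(\Psi A)$.
\item[2.] The object $\rho_s(L)\in\cV(\cX)$ is stationary.
\item[3.] For $a\in E$ the object $\rho_s(a)\in\cV(\cM)$ belongs to
$\overline\cD_s$.
\end{itemize}
\end{prp}
\begin{proof}
1. Applying $\Psi$ to the universal fillers, we get an arrow
$\Psi C(A)\to C(\Psi A)$. In terms of (\ref{eq:C}), it is the fiber product
of the base change maps for $w_r^R$ and $B_r^R$. The maps $w_r$ and $B_r$
preserve compact objects, as $H_r$ and $B_r$ are finite. So this arrow is
an equivalence by Lemma~\ref{lem:bc}. It remains to note that $\Psi$
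commutes with $\iota_*$.

2. Since $w_r(L)$ is an equivalence, all the spaces of fillers are
contractible, and $C(L)=L$. Thus the sequence $N$ is constant. So is each
square $Q_r(N)$, and hence the counits $\phi_r$, $r\notin S$, are
equivalences.

3. For $\cT=\cM$ the functor $\iota_*$ preserves filtered colimits, and
therefore so does $v_a$. The object $C(a)\in\cP$ is a filtered colimit of
compact objects. So it suffices to show that $v_a(W)\in\overline\cD_s$ for
a compact $W$ mapping to $C(a)$.

In this case the sequence $N$ is compact. For $r\in S$ the values of $K_r$
are the compact objects $H_r(W)$, $B_r(W)$, $H_r(a)$ and $B_r(a)$. Write
the family $(K_r)_{r\notin S}$ as a filtered colimit of compact objects of
$\Fun((\Lambda\setminus S)\times[3],\cM)$. Substituting these for
$(K_r)_{r\notin S}$ and restricting the maps $\phi_r$, we present $v_a(W)$
as a filtered colimit of finite objects. All of them satisfy the conditions
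of~\ref{sss:Ds}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We now show that $\cX$ is the colimit of the modules
$\Fun_\cM(\cD_s,\cM)$. The case of pointed $\cM$ is completed
in~\ref{ss:algebras}.

\subsection{The diagram}

Apply Theorem~\ref{thm:known} to the set $\cD$ of objects of $\cV(\cM)$. We
get an enriched category $\cD$ and the weighted colimit
$j:P_\cM(\cD)\to\cV(\cM)$. Put
$$\cZ=\Fun_\cM(\cD,\cM)=P_\cM(\cD)^\vee,\qquad
\cZ_s=\Fun_\cM(\cD_s,\cM).$$
The restriction $q_s:\cZ\to\cZ_s$ is exact. It is dual to the full
embedding $P_\cM(\cD_s)\to P_\cM(\cD)$, whose right adjoint is a map of
modules. So $q_s$ has a fully faithful left adjoint, and hence its right
adjoint is fully faithful too. Thus $q_s$ is an exact localization. It
inverts precisely the arrows that are equivalences on $\cD_s$.

Lemma~\ref{lem:intersection} now gives an exact localization
$$q:\cZ\to\cZ_\infty=\colim_{s\in I}\cZ_s.$$

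\begin{prp}
\label{prp:main}
The modules $\cZ_\infty$ and $\cX$ are equivalent.
\end{prp}

This is the implication $2\Rightarrow3$ of Theorem~\ref{thm:main}. The
proof is given in~\ref{ss:end}, after we have described the maps out
of $\cZ$.

\subsection{Maps out of $\cZ$}

The functor $-\otimes\cZ=\Fun^L_\cM(P_\cM(\cD),-)$ preserves limits. So
\ref{sss:comma} gives an equivalence
$$\cV(\cZ)=\Fun^L_\cM(P_\cM(\cD),\cV(\cM)).$$
Let $t\in\cV(\cZ)$ correspond to $j$. Then $\ev_d(t)=d$ for $d\in\cD$.

\subsubsection{}
For any module $\cT$ the functor
\begin{equation}
\label{eq:att}
\Fun^L_\cM(\cZ,\cT)\to\cV(\cT),\qquad\Phi\mapsto\Phi t,
\end{equation}
preserves colimits. We denote its right adjoint by $v\mapsto\wh v$.
Evaluation at $h_d\in\cZ$ has the left adjoint $x\mapsto\ev_d(-)\otimes x$,
and (\ref{eq:att}) carries $\ev_d(-)\otimes x$ to $d\otimes x$. Therefore,
\begin{equation}
\label{eq:hat}
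\wh v(h_d)=\{d,v\}.
\end{equation}
For $\cT=\cM$ the functor (\ref{eq:att}) is $j$ itself, and $\wh v$ is the
colimit with the weight $\hom(-,v)\in P_\cM(\cD)$.

\begin{lem}
\label{lem:hat}
\begin{itemize}
\item[1.] The base change map $\Psi\circ\wh v\to\wh{\Psi v}$ is an
equivalence if $\Psi$ is exact, and also if $v$ is stationary.
\item[2.] For any exact $\Phi:\cZ\to\cT$ the unit $\Phi\to\wh{\Phi t}$ is
an equivalence.
\item[3.] For $v\in\overline\cD_s$ the counit $\wh v\,t\to v$ is an
equivalence, and $\wh v:\cZ\to\cM$ inverts all the arrows inverted by $q_s$.
\end{itemize}
\end{lem}
\begin{proof}
The first claim can be verified on the basis $\{h_d\}$ of $\cZ$, where it
follows from (\ref{eq:hat}) and Lemma~\ref{lem:finite}. As a consequence,
an exact $\Psi$ carries the units and the counits of our adjunction for
$\cT$ to those for $\cT'$.

The unit $\ev_d\to\wh d$, evaluated at $h_{d'}$, is the map
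$\hom(Y(d'),Y(d))\to\hom(d',d)$. So it is an equivalence. It is the image
of the unit $\id_\cZ\to\wh t$ under the exact map $\ev_d$. The evaluations
are jointly conservative, so $\id_\cZ\to\wh t$ is an equivalence. Applying
$\Phi$ to it, we get the second claim.

The third claim holds for $v=d\in\cD_s$, by the equivalence
$\ev_d\to\wh d$ and the triangle identity. By (\ref{eq:hat}) and
Lemma~\ref{lem:finite}, the functor $v\mapsto\wh v$ preserves filtered
colimits in $\cV(\cM)$. So the claim extends to $\overline\cD_s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:main}}
\label{ss:end}

\subsubsection{The map $\cZ_\infty\to\cX$}
\label{sss:pi}
The objects $\rho_s(L)$ are stationary, and $\alpha$ carries each of them
to $L$. By Lemma~\ref{lem:stationary}, they are all equivalent to one
object $\xi\in\cV(\cX)$. We put
$$\pi=\wh\xi:\cZ\to\cX.$$

Fix $s\in I$. Regard $\id_\cY$ as an object of $\cP\otimes\cY$, and let
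$\eta=\rho_s(\id_\cY)\in\cV(\cY)$. The maps $L:\cY\to\cX$ and
$\ev_a:\cY\to\cM$, $a\in E$, are exact. They carry $\id_\cY$ to $L$ and to
$a$, respectively. By \ref{prp:rho}(1) and \ref{lem:hat}(1),
$$L\eta\simeq\xi,\qquad L\circ\wh\eta\simeq\pi,\qquad
\ev_a\eta\simeq\rho_s(a),\qquad\ev_a\circ\wh\eta\simeq\wh{\rho_s(a)}.$$

By \ref{prp:rho}(3), Lemma~\ref{lem:hat}(3) applies to every $\rho_s(a)$.
Since the maps $\ev_a$ are jointly conservative, $\wh\eta$ inverts all the
arrows inverted by $q_s$, and the counit $\wh\eta\,t\to\eta$ is an
equivalence. Composing with $L$, we see that $\pi$ factors through $q_s$
and that
\begin{equation}
\label{eq:pit}
\pi t\simeq\xi.
\end{equation}
This holds for every $s$, so the right adjoint of $\pi$ has values in
$\bigcap\cZ_s$. Thus $\pi\simeq\bar\pi\circ q$ for a map of modules
$\bar\pi:\cZ_\infty\to\cX$.

\subsubsection{The map $\cX\to\cZ_\infty$}
We claim that $qt\in\cV(\cZ_\infty)$ is stationary. Write $t=(N,K,\phi)$.
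For $e\in E$ the arrow $h_e(N_k)\to h_e(N_{k+1})$ of $\cZ$ is an
equivalence on $\cD_{(\emptyset,k+1)}$. The components of $\phi_r$ are
equivalences on $\cD_{(\{r\},0)}$. So $q$ inverts all these arrows, and the
claim follows.

By Lemma~\ref{lem:stationary}, there is a map of modules
$\sigma:\cX\to\cZ_\infty$ with
\begin{equation}
\label{eq:sigma}
\alpha(qt)\simeq\sigma\circ L.
\end{equation}

\subsubsection{The compositions}
Formulas (\ref{eq:sigma}) and (\ref{eq:pit}) give
$$\bar\pi\circ\sigma\circ L\simeq\alpha(\pi t)\simeq\alpha(\xi)=L.$$
Since $L$ is a localization, $\bar\pi\circ\sigma\simeq\id$.

The objects $qt$ and $\sigma\xi$ are stationary, and $\alpha$ carries both
of them to $\sigma\circ L$. Hence they are equivalent. We apply
\ref{lem:hat}(2) to the exact map $q$, and \ref{lem:hat}(1) to the
stationary object $\xi$. This gives
$$q\simeq\wh{qt}\simeq\wh{\sigma\xi}\simeq\sigma\circ\wh\xi
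\simeq\sigma\circ\bar\pi\circ q.$$
Since $q$ is a localization, $\sigma\circ\bar\pi\simeq\id$. \qed

\subsection{From enriched categories to algebras}
\label{ss:algebras}

The implications $3\Rightarrow1$ and $4\Rightarrow1$ of
Theorem~\ref{thm:main} are obvious. So it remains to prove $3\Rightarrow4$
for pointed $\cM$.

Let $G_s=\coprod_{d\in\cD_s}Y(d)\in P_\cM(\cD)$. Apply
Theorem~\ref{thm:known} to the set $\cD^+$ consisting of all $Y(d)$ and all
$G_s$. We get a map $j^+:P_\cM(\cD^+)\to P_\cM(\cD)$. It restricts to an
equivalence on the submodule generated by the basis elements indexed by
$\cD$. The inverse equivalence gives a section $i$ of $j^+$.

Let $\cP_s^+\subset P_\cM(\cD^+)$ be generated by the single basis element
corresponding to $G_s$. As $\cM$ is pointed, the objects $Y(d)$ with
$d\in\cD_s$, and the objects $G_{s'}$ with $s'\geq s$, are retracts of
$G_s$. So the full submodules $\cP_s^+$ decrease, $i$ carries
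$P_\cM(\cD_s)$ to $\cP_s^+$, and $j^+$ carries $\cP_s^+$ to $P_\cM(\cD_s)$.

Passing to the duals, we see that the diagram $s\mapsto\cZ_s$ is a retract
of the diagram $s\mapsto(\cP_s^+)^\vee$. A retract is the sequential
colimit of the iterates of the corresponding idempotent. Hence $\cX$ is the
colimit of a diagram indexed by $I\times\bN$ whose values are the modules
$(\cP_s^+)^\vee$. Each of them has a basis with one element, that is, has
the form $\RMod_R(\cM)$. Theorem~\ref{thm:main} is proven. \qed

\section{Consequences}
\label{sec:cons}

\subsection{Special cases}
\label{ss:cases}

\begin{crl}
\label{crl:stable}
Assume that $\cM$ is stable and that its compact objects are dualizable.
Then every module is a filtered colimit of modules $\RMod_{R_i}(\cM)$. In
particular, every presentable stable category is a filtered colimit of
categories of modules over ring spectra.
\end{crl}
\begin{proof}
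Every module is a localization of a free one, see \cite{R}, Corollary~1.7.
All modules are stable, so their maps preserve finite limits. The cotensor
by a dualizable object is the tensor product with its dual. Thus every map
of modules is exact.
\end{proof}

\begin{crl}
Let $\cX$ be a presentable category.
\begin{itemize}
\item[1.] $\cX$ is a Grothendieck abelian category if and only if it is a
filtered colimit of ordinary categories of modules over rings.
\item[2.] $\cX$ is a Grothendieck prestable category if and only if it is a
filtered colimit of categories of connective modules over connective ring
spectra.
\item[3.] $\cX$ is a Grothendieck topos (respectively, an $\infty$-topos)
if and only if it is a filtered colimit of categories of presheaves of sets
(respectively, of spaces).
\end{itemize}
\end{crl}
\begin{proof}
Let $\cM$ be the category of abelian groups, connective spectra, sets or
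spaces. These are idempotent algebras in $\PrL$, so $\Mod_\cM$ is a full
subcategory of $\PrL$ closed under colimits, see \cite{L.HA}, 4.8.2 and
\cite{L.SAG}, C.4.1. The compact objects of $\cM$ are obtained from the
unit by finite colimits and retracts. So a map of modules is exact as soon
as it preserves finite limits.

It remains to identify the left exact localizations of free modules. For
$\cM=\Ab$ they are the Grothendieck abelian categories, by the
Gabriel--Popescu theorem~\cite{GP}. For connective spectra they are the
Grothendieck prestable categories, by \cite{L.SAG}, C.2.4.1. In the last
two cases we get the definition of a topos.
\end{proof}

\begin{rem}
The transition functors cannot be required to preserve compact objects.
A filtered colimit of free modules along such functors is compactly
generated.
\end{rem}

\subsection{Tensor products and base change}

Topoi, Grothendieck abelian categories and Grothendieck prestable
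categories are known to be closed under tensor products, by \cite{P},
\cite{LRS} and \cite{L.SAG}, C.4.2.1, respectively. Stefanich~\cite{S}
extends the abelian case to a rigid base generated by compact projective
objects. Theorem~\ref{thm:main} gives a statement of this type for every
base satisfying~\ref{ss:standing}.

\begin{crl}
\begin{itemize}
\item[1.] The tensor product of two Grothendieck modules is a Grothendieck
module.
\item[2.] Let $\cM\to\cM'$ be any map of commutative algebras in $\PrL$,
where both algebras satisfy the assumptions of~\ref{ss:standing}. If $\cX$
is a Grothendieck $\cM$-module, then $\cM'\otimes_\cM\cX$ is a Grothendieck
$\cM'$-module.
\end{itemize}
\end{crl}
\begin{proof}
An element of a basis of $\cP$ gives a map $\cM\to\cP$ having a right
adjoint in $\Mod_\cM$. Tensor products and base change preserve
adjunctions. They also preserve the property that a set of objects
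generates a module under colimits and the action. So both operations
preserve free modules. Since they commute with colimits in each argument,
they preserve condition~1 of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
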